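\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\U}{\operatorname{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Bi-Lipschitz Quotient embedding\\via Thales' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The square root of the Gram matrix embeds the space of $\ell$-tuples of vectors in $\R^n$, taken up to orthogonal transformations, into euclidean space with distortion at most $\sqrt2$. We give a short proof of this known theorem in which both Lipschitz bounds come from one identity. The squared distance between two orbits is a sum of squared diameters of balls, and the embedding adds to it squared distances between points of the same balls, one pair in each. The only matrix decomposition we use is the one that aligns the two tuples. The argument covers all $n$ and $\ell$, real and complex scalars, and the euclidean groups.
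\end{abstract}
\maketitle

\section{Introduction}

\subsection{Distances between orbits}
Let $\F$ be $\R$ or $\C$. We store an $\ell$-tuple of vectors in $\F^n$ as the columns of a matrix $A\in\F^{n\times\ell}$, and write $A^\star$ for its conjugate transpose. For matrices, and in particular for column vectors, we use the \emph{real} inner product $\langle X,Y\rangle=\real\trace(XY^\star)$ and its norm $\|X\|$. When $\F=\R$, the word hermitian means symmetric.

Let $G$ be the orthogonal group $\OO(n)$ if $\F=\R$, and the unitary group $\U(n)$ if $\F=\C$. Let $H=G\ltimes\F^n$ be the corresponding euclidean group. Both groups act on all columns at once, and the distances between orbits are
$$
d_G(A,B)=\min_{W\in G}\|WA-B\|,\qquad
d_H(A,B)=\min_{W\in G,\ q\in\F^n}\|WA+q\one^\star-B\|,
$$
where $\one\in\F^\ell$ is the vector of ones. To compare tuples with algorithms designed for euclidean data, one wants an invariant feature map that preserves these distances up to constant factors.

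\subsection{Bi-Lipschitz feature maps}
The Gram matrix $A^\star A$ separates the $G$-orbits, but it grows quadratically. Its positive semi-definite square root has the right scale. The following is the main theorem of Derksen's paper \cite[Theorems 3 and 5]{Derksen}.

\begin{theorem}\label{theo:main}
Let $\phi(A)=\sqrt{A^\star A}$. For all $A,B\in\F^{n\times\ell}$,
$$
d_G(A,B)\leq\|\phi(A)-\phi(B)\|\leq\sqrt2\,d_G(A,B).
$$
The values of $\phi$ lie in the space of hermitian $\ell\times\ell$ matrices, whose real dimension is $\binom{\ell+1}{2}$ for $\F=\R$ and $\ell^2$ for $\F=\C$.
\end{theorem}

Translations are removed by centering. Let $\mu(A)=\frac1\ell A\one$ be the mean of the columns, and let $\pi(A)=A-\mu(A)\one^\star$. This gives \cite[Theorems 4 and 6]{Derksen}:

\begin{theorem}\label{theo:euclid}
Let $\psi=\phi\circ\pi$. For all $A,B\in\F^{n\times\ell}$,
$$
d_H(A,B)\leq\|\psi(A)-\psi(B)\|\leq\sqrt2\,d_H(A,B).
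$$
The values of $\psi$ lie in a subspace of real dimension $\binom{\ell}{2}$ for $\F=\R$ and $(\ell-1)^2$ for $\F=\C$.
\end{theorem}

\subsection{Earlier proofs}
The inequalities of Theorem~\ref{theo:main} predate \cite{Derksen}. The upper bound is the inequality $\|\phi(A)-\phi(B)\|\leq\sqrt2\|A-B\|$ of Araki and Yamagami \cite{AY}, who also gave a version for the Bures distance between states. Balan and Dock \cite[Theorem 2.7]{BD} proved both bounds for $n\leq\ell$. For $\ell\geq2$, no embedding into a Hilbert space has smaller distortion (see \cite{BDMQV}).

The proofs that we know treat the two bounds separately. For the lower bound one combines the solution of the Procrustes problem \cite{Schonemann} with polar or singular value decompositions of $A$ and $B$. One then estimates a trace by a nuclear norm \cite{BD}, or constructs suitable unitary matrices \cite{Derksen}. The upper bound takes a second argument, and there are several to choose from:
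\begin{enumerate}
\item decompose $A$ and $B$ and apply a Cauchy--Schwarz inequality for traces \cite{AY} (see \cite{Baumgartner} for a very short proof of such an inequality, and \cite{XZ} for refinements);
\item pass to hermitian matrices of twice the size and expand in their eigenbases, following Kittaneh \cite{Kittaneh85,Kittaneh86};
\item invoke the matrix arithmetic--geometric mean inequality of Bhatia and Kittaneh \cite{BK}, as in \cite{BD};
\item decompose $A$ and $B$ and rearrange the error into the trace of a product of two positive semi-definite matrices \cite{Derksen}.
\end{enumerate}

\subsection{An approach using Thales' theorem}
We keep the classical Procrustes alignment (Lemma~\ref{lem:align}) and replace both of the arguments that follow it by one computation with vectors. Let $a_k$ and $b_k$ be the columns of $A^\star$ and $B^\star$ after alignment. We write down two points $x_k,y_k$ in the ball with diameter $[a_k,b_k]$ such that
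$$
d_G(A,B)^2=\sum_k\|a_k-b_k\|^2,\qquad
\|\phi(A)-\phi(B)\|^2=\sum_k\|a_k-b_k\|^2+\sum_k\|x_k-y_k\|^2.
$$
Theorem~\ref{theo:main} then amounts to the fact that the distance between two points of a ball lies between zero and the diameter.

We never decompose $A$, $B$ or their images under $\phi$, and we need no nuclear norm, block matrix or trace inequality. After the alignment, the only estimates are $\langle\phi(A)z,z\rangle\geq0$, its analogue for $B$, and the triangle inequality for vectors. There is no case distinction on the ranks, on the field, or on which of $n$ and $\ell$ is larger. The points $x_k,y_k$ and the term-by-term bound on their distance are the contribution of this note; we have not seen them elsewhere. The two lemmas of Section~\ref{sec:metrics} are standard, and we include their proofs for completeness.

\section{Orbit metrics}\label{sec:metrics}

\subsection{The pseudometric $d_G$}
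We call a pair $A,B\in\F^{n\times\ell}$ \emph{aligned} if
$$
AB^\star=\diag(s_1^2,\dots,s_r^2,0,\dots,0)\qquad\text{with } r\geq0 \text{ and } s_1,\dots,s_r>0.
$$

\begin{lemma}[\cite{Schonemann}]\label{lem:align}
Any two $G$-orbits contain an aligned pair, and an aligned pair satisfies $d_G(A,B)=\|A-B\|$.
\end{lemma}
\begin{proof}
If $AB^\star=UDV^\star$ is a singular value decomposition with $U,V\in G$, then the pair $U^\star A,\,V^\star B$ is aligned. If $A,B$ is aligned and $W=(w_{jk})\in G$, then
\[
\|WA-B\|^2-\|A-B\|^2=2\sum_{k=1}^r s_k^2(1-\real w_{kk})\geq0.\qedhere
\]
\end{proof}

\subsection{The pseudometric $d_H$}
The next lemma is needed only for Theorem~\ref{theo:euclid}.

\begin{lemma}\label{lem:center}
We have $d_H(A,B)=d_G(\pi(A),\pi(B))$.
\end{lemma}
\begin{proof}
Write
$$
WA+q\one^\star-B=\big(W\pi(A)-\pi(B)\big)+\big(W\mu(A)+q-\mu(B)\big)\one^\star.
$$
The first summand annihilates $\one$, so it is orthogonal to the second. For each $W$, a suitable $q$ makes the second summand zero.
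\end{proof}

\section{Proofs of the main results}

\subsection{Orthogonal and unitary group actions}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The statement about the values of $\phi$ is clear. Since $\phi$ is $G$-invariant, Lemma~\ref{lem:align} lets us assume that $A,B$ is aligned, so that $d_G(A,B)=\|A-B\|$. Put $P=\phi(A)$ and $Q=\phi(B)$. From $P^2=A^\star A$ and $Q^2=B^\star B$ we get
\begin{equation}\label{eq:norms}
\|Pz\|=\|Az\|\quad\text{and}\quad\|Qz\|=\|Bz\|\qquad\text{for all } z\in\F^\ell.
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis of $\F^n$, and let $a_k=A^\star e_k$ and $b_k=B^\star e_k$. From now on $k$ runs over $1,\dots,r$. Alignment gives $Ab_k=Ba_k=s_k^2e_k$, so by \eqref{eq:norms} the vectors
$$
x_k=Pb_k/s_k,\qquad y_k=Qa_k/s_k
$$
both have length $s_k$.

\medskip
\emph{The identity.} The matrix $C=I-\sum_k b_ka_k^\star/s_k^2$ satisfies $ACB^\star=AB^\star-\sum_ks_k^2e_ke_k^\star=0$. By \eqref{eq:norms}, $\ker A=\ker P$ and $\ker B=\ker Q$. Hence $PCB^\star=0$ and, after taking adjoints, $PCQ=0$. This says that $PQ=\sum_kx_ky_k^\star$, so $\langle P,Q\rangle=\sum_k\langle x_k,y_k\rangle$. Also $\langle A,B\rangle=\sum_ks_k^2$, $\|P\|=\|A\|$ and $\|Q\|=\|B\|$. Therefore
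\begin{equation}\label{eq:identity}
\|P-Q\|^2-\|A-B\|^2=2\sum_k\big(s_k^2-\langle x_k,y_k\rangle\big)=\sum_k\|x_k-y_k\|^2.
\end{equation}

\emph{The balls.} We have $Pb_k=s_kx_k$ and $Px_k=A^\star Ab_k/s_k=s_ka_k$. Subtracting gives $a_k-x_k=P(x_k-b_k)/s_k$. Since $P$ is positive semi-definite,
$$
0\leq\langle a_k-x_k,\,x_k-b_k\rangle=\Big\|\frac{a_k-b_k}{2}\Big\|^2-\Big\|x_k-\frac{a_k+b_k}{2}\Big\|^2.
$$
(The equality is Thales' theorem in vector form.) So $x_k$ lies in the closed ball with diameter $[a_k,b_k]$. Exchanging $A$ and $B$ shows that $y_k$ lies in the same ball, and so $\|x_k-y_k\|\leq\|a_k-b_k\|$.

\medskip
The right-hand side of \eqref{eq:identity} thus lies between $0$ and $\sum_k\|a_k-b_k\|^2\leq\|A-B\|^2$. These are the two inequalities of the theorem.
\end{proof}

\subsection{Euclidean group actions}

\begin{proof}[Proof of Theorem~\ref{theo:euclid}]
For the inequalities, apply Theorem~\ref{theo:main} to $\pi(A),\pi(B)$ and use Lemma~\ref{lem:center}. By \eqref{eq:norms} we have $\|\psi(A)\one\|=\|\pi(A)\one\|=0$. The hermitian matrices that annihilate $\one$ correspond to the hermitian operators on the orthogonal complement of $\one$. That complement has dimension $\ell-1$ over $\F$, which gives the stated dimensions.
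\end{proof}

\section{Pairs of points on a line}

The smallest interesting case already shows that neither constant can be improved. Take $n=1$, $\ell=2$ and
$$
A=\begin{bmatrix}1&0\end{bmatrix},\qquad B=\begin{bmatrix}\cos\theta&\sin\theta\end{bmatrix},\qquad 0<\theta<\frac{\pi}{2}.
$$
This pair is aligned, with $s_1^2=\cos\theta$. The matrices $P$ and $Q$ are the orthogonal projections onto the lines through the unit vectors $a_1$ and $b_1$, so $x_1=s_1a_1$ and $y_1=s_1b_1$. The segment $[x_1,y_1]$ is the diameter $[a_1,b_1]$ scaled by $s_1$, and \eqref{eq:identity} becomes
$$
\|\phi(A)-\phi(B)\|^2=(1+\cos\theta)\,d_G(A,B)^2.
$$
The factor tends to $2$ as $\theta\to0$ and to $1$ as $\theta\to\pi/2$. Appending zero rows and columns keeps the pair aligned and changes neither distance. So the distortion of $\phi$ is exactly $\sqrt2$ for all $n\geq1$ and $\ell\geq2$, as was observed in \cite{BD} for $n\leq\ell$.

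\end{document}
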